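\documentclass[onecolumn,pra,aps,nofootinbib]{revtex4-2}
\usepackage{amsfonts,amssymb,amsthm,amsmath,bbm}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Conj}{Conjecture}
\newcommand{\one}{\mathbbm{1}}

\begin{document}

\title{Optimality and exact optimization of a class of positive maps in $M_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Choi maps $\tau_{n,k}$ are known to be optimal when $\gcd(n,k)=1$. We prove the converse and find all completely positive maps of which a positive multiple can be subtracted from $\tau_{n,k}$. We then solve the optimization problem exactly, for every value of $\gcd(n,k)$, when $n\geq Ck$ with an absolute constant $C$, when $n=2k$, and when $n=k+2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M_n$ be the algebra of complex $n\times n$ matrices. A linear map $\Phi:M_n\to M_n$ is positive if $y^\dagger\Phi(xx^\dagger)y\geq0$ for all $x,y\in\mathbb{C}^n$. A positive map is optimal if $\Phi-\Lambda$ fails to be positive for every non-zero completely positive (CP) map $\Lambda$ \cite{Lew}. Optimal maps correspond to entanglement witnesses which cannot be improved. The usual test of optimality is the spanning property of \cite{Lew}, but it already fails for the Choi map in $M_3$ \cite{Choi}.

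The Choi map is the member $\tau_{3,1}$ of a family of positive maps $\tau_{n,k}$, $1\leq k\leq n-1$ \cite{TT,Osaka,Yam,Ha}. Bera, Sarbicki and Chru\'sci\'nski showed that these maps lack the spanning property for $k<n-1$, and proved the following.

\begin{Thm}[\cite{BSC1}]\label{TH-BSC}
If $\gcd(n,k)=1$, then $\tau_{n,k}$ is optimal.
\end{Thm}

Less is known when $d=\gcd(n,k)>1$. For $d=2$ the same authors conjectured an explicit optimal correction of $\tau_{n,k}$, which had been established for $\tau_{4,2}$ in \cite{BWSC}. Their sequel \cite{BSC2} obtains it for $k=2$, for $n\in\{2k,2k+2,2k+4\}$, and for $n$ above a threshold which grows like $k^2/8$. For $d=3$ it gives numerical results and a conjectured formula. Non-optimality for all $d\geq2$ is part of its concluding conjecture.

In this paper we prove that $\tau_{n,k}$ is optimal if and only if $d=1$ (cf. Theorem \ref{TH-M}). We then determine all CP maps that can be subtracted, for arbitrary $d$, when $n\geq Ck$, $n=2k$ or $n=k+2$ (cf. Theorem \ref{TH-E}). For $d=2$ this proves the conjecture of \cite{BSC1} beyond a linear threshold instead of a quadratic one. For $d\geq3$ it gives, to our knowledge, the first proved optimal corrections. It also shows that the formula conjectured for $d=3$ has to be changed. The exact problem remains open for the other pairs $(n,k)$.

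\section{Class of maps}

Put $m=n-k$ and $d=\gcd(n,k)$. Indices are taken mod $n$, and intervals of indices are cyclic. We write $i\to j$, and call this pair an arrow, if $j-i\in\{1,\ldots,k\}$. The maps are
\begin{equation}
\tau_{n,k}(X)=\mathrm{Diag}\Big[m\,x_{ii}+\sum_{j:\,i\to j}x_{jj}\Big]-X .
\end{equation}
For $L\geq0$ the Hadamard product $H_L(X)=L\circ X$ is a CP map. We call $W_t=(t,t+k]$ a window and denote its complement by $V_t=(t-m,t]$. For a vector $f$ we write $f(A)=\sum_{i\in A}f_i$.

Let $Q$ be the orthogonal projector onto $d$-periodic vectors. Let $P=Q-\frac1n\mathbb{J}$, where $\mathbb{J}$ has all entries equal to one. If $f(V_t)=0$ for all $t$, then $f_t=f_{t-m}$, so $f$ is $d$-periodic with zero sum. The converse is clear. Hence the range of $P$ is the orthogonal complement of the indicators $\one_{V_t}$, and it has dimension $d-1$.

For a vector $z\geq0$ with support $U$ and sum $Z$ define
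\begin{equation}
B(z,\gamma)=\sum_{i\to j}z_iz_j\frac{\gamma_j}{\gamma_i},\qquad \Psi(z)=\inf_{\gamma>0}B(z,\gamma).
\end{equation}

\begin{Lem}\label{L1}
The map $\tau_{n,k}-H_L$ is positive if and only if, for all $\zeta\in\mathbb{C}^n$ and $z_i=|\zeta_i|$,
\begin{equation}\label{crit}
\Psi(z)+m\|z\|^2\geq\Big|\sum_i\zeta_i\Big|^2+\zeta^\dagger L\zeta .
\end{equation}
\end{Lem}
Proof: with $\zeta_i=\overline{x}_iy_i$ one has
$$y^\dagger(\tau_{n,k}-H_L)(xx^\dagger)y=\sum_{i\to j}|y_i|^2|x_j|^2+m\|\zeta\|^2-\Big|\sum_i\zeta_i\Big|^2-\zeta^\dagger L\zeta .$$
To minimize the first sum at fixed $\zeta$, put $x_i=y_i=0$ off $U$, and $|x_i|^2=z_i\gamma_i$, $|y_i|^2=z_i/\gamma_i$ on $U$. \hfill$\Box$

The function $\Psi$ is homogeneous of degree two and non-decreasing in each variable, hence lower semicontinuous. As an infimum of continuous functions it is also upper semicontinuous.

If $U\subset V_t$ for some $t$, then all arrows within $U$ point forward along $V_t$, and a rapidly decreasing $\gamma$ shows that $\Psi(z)=0$. Otherwise every window meets $U$, and consecutive elements of $U$ form a directed cycle. In that case $\Psi(z)>0$ and the infimum is attained. For a minimizing $\gamma$ we put
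\begin{equation}
X_i=z_i\gamma_i,\quad Y_i=z_i/\gamma_i,\quad s_i=X(W_i),\quad s_i'=Y([i-k,i)),\quad \sigma_i=\sqrt{s_is_i'}>0 .
\end{equation}
The Cauchy--Schwarz inequality gives, for every set $A$,
\begin{equation}\label{CS}
X(A)Y(A)\geq z(A)^2 .
\end{equation}

\begin{Lem}\label{L2}
Let $q$ be a real quadratic form. Let $z$ minimize $\Psi+q$ among non-negative vectors with a given sum $Z$, and assume $\Psi(z)>0$. Then $s_i=\sigma_i\gamma_i$ and $s_i'=\sigma_i/\gamma_i$ on $U$. In particular, the flow $Y_iX_j$ along the arrows is conserved at every index. Moreover,
\begin{equation}
\sigma_i+\tfrac12\partial_iq(z)\geq\nu:=\frac{\Psi(z)+q(z)}{Z}
\end{equation}
for all $i$, with equality on $U$.
\end{Lem}
Proof: stationarity in $\gamma_i$ reads $Y_is_i=X_is_i'$, that is, $\gamma_i^2=s_i/s_i'$ on $U$. Off $U$ we are free to define $\gamma_i$ by the same formula. Then $\partial B/\partial z_i=2\sigma_i$ for all $i$. The point $z$ also minimizes the quadratic form $B(\cdot,\gamma)+q$, which dominates $\Psi+q$ and agrees with it at $z$. The claim is the Lagrange condition for this form, and Euler's identity gives the multiplier. \hfill$\Box$

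\section{Zeros of the maps $\tau_{n,k}$}

By Lemma \ref{L1}, positivity of $\tau_{n,k}$ means that
\begin{equation}
F_0(z):=\Psi(z)+m\|z\|^2-Z^2\geq0 .
\end{equation}
This is Yamagami's cyclic inequality \cite{Yam}. We need its equality cases, and we give a direct proof. Shortening the windows when some variables vanish is Yamagami's idea. The product estimate (\ref{chain}) replaces his use of a theorem of Nowosad.

\begin{Lem}\label{L3}
Let $k,m\geq2$. On the simplex $Z=1$ one has $F_0\geq0$, with equality only at $\one/n$ and at the points $\one_{V_t}/m$.
\end{Lem}
Proof: let $z$ be a minimizer. Its value $\nu$ is at most $F_0(\one_{V_t}/m)=0$. If $|U|\leq m$, then $m\|z\|^2\geq1$. Hence $\nu=0$, $|U|=m$, $z$ is constant on $U$ and $\Psi(z)=0$. This means that $z=\one_{V_t}/m$ for some $t$.

Let $|U|>m$. Lemma \ref{L2} gives $\sigma_i=1+\nu-mz_i$ on $U$. For $i\in U$ let $V_i'$ consist of $i$ and the $m-1$ preceding elements of $U$, and let $W_i'=U\setminus V_i'$. Then $z(W_i')=\frac1m\sigma(V_i')-\nu$. One has $W_i'\subset W_i$, and also $W_i'\subset[j-k,j)$, where $j$ is the first element of $V_i'$. Since $i\mapsto j$ permutes $U$, (\ref{CS}) and the AM--GM inequality give
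\begin{equation}\label{chain}
\prod_{i\in U}\sigma_i^2\geq\prod_{i\in U}X(W_i')Y(W_i')\geq\prod_{i\in U}\Big(\frac{\sigma(V_i')}{m}-\nu\Big)^2\geq\prod_{i\in U}\sigma_i^2 .
\end{equation}
So equality holds throughout. The last equality forces $\nu=0$ and makes $\sigma$, and hence $z$, constant on $U$. The first forces $W_i\cap U=W_i'$, so $V_i\subset U$ for every $i\in U$. As $m\geq2$, the set $U$ contains all indices. \hfill$\Box$

\begin{Prop}\label{P1}
Let $k,m\geq2$. There is $\lambda>0$ such that $F_0(z)\geq\lambda\|Pz\|^2$ for all $z\geq0$.
\end{Prop}
Proof: by homogeneity and compactness it suffices to prove such a bound near each zero of Lemma \ref{L3}.

\textbf{Case 1 (the constant vector):} write $z=\one+\xi$ and $\gamma=e^h$ with $\xi,h\perp\one$. The function $B$ is convex in $h$, and for $\xi=0$ it has a non-degenerate minimum at $h=0$. By the implicit function theorem the minimizing $h$ is $O(\|\xi\|)$. With $E$ the adjacency matrix of the arrows,
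$$F_0(z)=\xi^T(m+E)\xi+h^T(k-E)h+\xi^T(E-E^T)h+O(\|\xi\|^3).$$
On a non-constant Fourier mode $E$ has the eigenvalue $\beta=\sum_{j=1}^k\omega^j=-\sum_{j=k+1}^n\omega^j$, where $\omega^n=1\neq\omega$. Thus $|\beta|<\min\{k,m\}$. The corresponding $2\times2$ block of the quadratic form has positive diagonal entries $m+\mathrm{Re}\,\beta$ and $k-\mathrm{Re}\,\beta$. Its determinant is
$$mk+(k-m)\,\mathrm{Re}\,\beta-|\beta|^2>mk-|k-m|\min\{k,m\}-\min\{k,m\}^2=0 .$$
Hence $F_0(z)$ dominates a positive multiple of $\|\xi\|^2\geq\|Pz\|^2$ for small $\xi$.

\textbf{Case 2 (an indicator):} let $Z=1$, with $z$ close to $\one_V/m$, where $V=\{0,\ldots,m-1\}$. Put $\epsilon=1-z(V)$, and let $z'$ be the restriction of $z-\frac{1-\epsilon}{m}\one$ to $V$. Since $P\one_V=0$,
$$\|Pz\|\leq\|z'\|+\epsilon,\qquad m\|z\|^2-1\geq m\|z'\|^2-2\epsilon .$$
Some $v\notin V$ has $z_v\geq\epsilon/k$, and $0\to1\to\cdots\to m-1\to v\to0$ is a cycle. The AM--GM inequality on this cycle gives
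$$\Psi(z)\geq(m+1)(z_0\cdots z_{m-1}z_v)^{2/(m+1)} .$$
Since $2/(m+1)<1$, this is at least $3\epsilon$ near $\one_V/m$. There $F_0(z)\geq m\|z'\|^2+\epsilon\geq\frac12\|Pz\|^2$. \hfill$\Box$

\section{Optimality of the map $\tau_{n,k}$}

We can now complete Theorem \ref{TH-BSC} to a characterization.

\begin{Thm}\label{TH-M}
Let $\Lambda$ be a CP map. The map $\tau_{n,k}-\epsilon\Lambda$ is positive for some $\epsilon>0$ if and only if $\Lambda=H_L$ with $L=PLP\geq0$. In particular, $\tau_{n,k}$ is optimal if and only if $\gcd(n,k)=1$.
\end{Thm}
Proof: necessity is the content of \cite{BSC1}, and we recall the argument. If all $|x_i|=1$, then $x^\dagger\tau_{n,k}(xx^\dagger)x=0$. So every Kraus operator $A$ of $\Lambda$ satisfies $x^\dagger Ax=0$ for all phases of $x$, which makes $A$ diagonal. Thus $\Lambda=H_L$ with $L\geq0$. Taking $\zeta=\one_{V_t}$ in Lemma \ref{L1} gives $L\one_{V_t}=0$ for all $t$, that is, $L=PLP$.

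For sufficiency we may assume $d\geq2$, so that $k,m\geq2$. Take $\lambda\leq n$ as in Proposition \ref{P1}. For $z_i=|\zeta_i|$ one has
$$\Big|\sum_i\zeta_i\Big|^2+\lambda\|P\zeta\|^2=\Big(1-\frac\lambda n\Big)\Big|\sum_i\zeta_i\Big|^2+\lambda\|Q\zeta\|^2\leq Z^2+\lambda\|Pz\|^2\leq\Psi(z)+m\|z\|^2 .$$
By Lemma \ref{L1}, $\tau_{n,k}-\epsilon H_L$ is positive as soon as $\epsilon L\leq\lambda P$. \hfill$\Box$

\section{Optimization for $\gcd(n,k)\geq2$}

It remains to decide how much can be subtracted. A matrix $L=PLP\geq0$ has the form $L_{ij}=\ell_{rs}$ for $i\equiv r$, $j\equiv s$ (mod $d$), where $\ell\in M_d$, $\ell\geq0$ and $\ell\one=0$. We write $\|w\|_1=\sum_r|w_r|$.

\begin{Thm}\label{TH-E}
If $\tau_{n,k}-H_L$ is positive, then
\begin{equation}\label{cond}
n\,w^\dagger\ell w\leq k\|w\|_1^2+md\|w\|^2-n\Big|\sum_rw_r\Big|^2\qquad\mbox{for all }w\in\mathbb{C}^d .
\end{equation}
There is an absolute constant $C$ such that (\ref{cond}) is also sufficient for positivity whenever
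\begin{equation}\label{range}
n\geq Ck,\qquad\mbox{or}\qquad n=2k,\qquad\mbox{or}\qquad n=k+2 .
\end{equation}
\end{Thm}

The constant $C$ is effective but large, and we do not try to optimize it. The theorem rests on the following sharpening of Yamagami's inequality, proved in Appendix \ref{app}.

\begin{Prop}\label{P2}
Under (\ref{range}), for all $z\geq0$,
\begin{equation}\label{key}
F(z):=F_0(z)-m\|Pz\|^2=\Psi(z)+m\|z-Qz\|^2-\frac knZ^2\geq0 .
\end{equation}
\end{Prop}

Proof of Theorem \ref{TH-E}: given $\zeta$, let $w_r=\sum_{i\equiv r}\zeta_i$. Then $\zeta^\dagger L\zeta=w^\dagger\ell w$. If $\zeta$ is $d$-periodic, then $\Psi(z)\leq B(z,\one)=\frac kn\|w\|_1^2$ and $\|z\|^2=\frac dn\|w\|^2$. So (\ref{crit}) implies (\ref{cond}). Conversely, for arbitrary $\zeta$, Proposition \ref{P2} and the triangle inequality give
$$\Psi(z)+m\|z\|^2\geq\frac knZ^2+m\|Qz\|^2\geq\frac kn\|w\|_1^2+\frac{md}{n}\|w\|^2 .$$
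Hence (\ref{cond}) implies (\ref{crit}). \hfill$\Box$

\begin{Cor}\label{C1}
Assume (\ref{range}). For a real matrix $L\geq0$, the map $\tau_{n,k}-H_L$ is positive if and only if $L\leq(n-k)P$. The map
\begin{equation}\label{opt}
\widehat\tau_{n,k}(X)=\tau_{n,k}(X)-(n-k)\,P\circ X
\end{equation}
is positive and optimal.
\end{Cor}
Proof: the condition $L\leq mP$ forces $L=PLP$ and then reads
$$n\,w^\dagger\ell w\leq m\Big(d\|w\|^2-\Big|\sum_rw_r\Big|^2\Big).$$
This implies (\ref{cond}), and it coincides with (\ref{cond}) for $w\geq0$. Both of its sides are unchanged when a multiple of $\one$ is added to $w$. So (\ref{cond}) implies it for all real $w$. Therefore, for every pair $(n,k)$,
\begin{equation}\label{ReL}
\tau_{n,k}-H_L\mbox{ positive}\quad\Longrightarrow\quad \mathrm{Re}\,L\leq mP ,
\end{equation}
where the real part is taken entrywise. This proves the first claim and the positivity of (\ref{opt}).

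Suppose that $\widehat\tau_{n,k}-\Lambda$ is positive for a CP map $\Lambda$. Then so is $\tau_{n,k}-\Lambda$, and $\Lambda=H_{L'}$ with $L'\geq0$ by Theorem \ref{TH-M}. Applying (\ref{ReL}) to $mP+L'$ gives $\mathrm{Tr}\,L'\leq0$, so $L'=0$. \hfill$\Box$

For $d=2$ one has $P=v_1v_1^\dagger$ with $v_1=n^{-1/2}(1,-1,\ldots,1,-1)^T$, and (\ref{opt}) is the map in Conjecture 1 of \cite{BSC1}.

For $d=3$ put $v_1=n^{-1/2}(1,\omega,\omega^2,\ldots,\omega^{n-1})^T$ with $\omega=e^{2\pi i/3}$, and $v_2=\overline{v}_1$. For a unit vector $v=\alpha v_1+\beta v_2$, let $\lambda^{\max}$ be the largest $\lambda$ for which $\tau_{n,k}-\lambda H_{vv^\dagger}$ is positive.

\begin{Cor}\label{C2}
Let $d=3$ and assume (\ref{range}). Then
\begin{equation}\label{lmax}
\lambda^{\max}=n-k\quad\mbox{if }|\alpha|=|\beta|,\qquad \lambda^{\max}=n-k+\frac{k(n-k)}{3n-2k}\quad\mbox{if }\alpha\beta=0 .
\end{equation}
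Without (\ref{range}) these values are still upper bounds.
\end{Cor}
Proof: if $|\alpha|=|\beta|$, then $vv^\dagger$ is real, and (\ref{ReL}) and Corollary \ref{C1} apply. By complex conjugation it remains to treat $v=v_1$. Put $g=(1,\omega,\omega^2)^T$, $a=(\lambda-m)/k$ and $b=m/k$. Since $3\mathbf{I}=\mathbb{J}+gg^\dagger+\overline g\,\overline g^\dagger$, condition (\ref{cond}) becomes
$$w^\dagger Gw\leq\|w\|_1^2,\qquad G=\mathbb{J}+a\,gg^\dagger-b\,\overline g\,\overline g^\dagger .$$
Here $G_{00}=1+a-b$ and $|G_{01}|^2=1+a^2+b^2-a+b+ab$. The vectors $w=(1,e^{i\phi},0)^T$ require $G_{00}+|G_{01}|\leq2$. This gives $a\leq b/(1+3b)$, which is the stated bound.

Now let $a=b/(1+3b)$, and let $D=\mathrm{Diag}[p_0,p_1,p_2]$ for a strictly positive probability vector $p$. Expansion in principal minors gives
$$\det(\mathbf{I}-D^{1/2}GD^{1/2})=3ab\,\big[1-4(p_0p_1+p_1p_2+p_2p_0)+9p_0p_1p_2\big].$$
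By Schur's inequality this is positive except at $p=\one/3$. At that point $D^{1/2}GD^{1/2}$ has the eigenvalues $1$, $a<1$ and $-b$. So all three eigenvalues are below one at nearby points. The punctured open simplex is connected, hence the same holds on all of it. Thus $G\leq D^{-1}$. The choice $p_r=|w_r|/\|w\|_1$, together with continuity, gives $w^\dagger Gw\leq\|w\|_1^2$. \hfill$\Box$

Conjecture 2 of \cite{BSC2} assigns the value $n-k$ to $\alpha\beta=0$, and the larger value $n-k+\frac{n-3}{n-2k/3}$ to $|\alpha|=|\beta|$. By Corollary \ref{C2}, the latter is impossible for every pair with $d=3$. Once the two cases are interchanged, that formula agrees with (\ref{lmax}) exactly when $k=3$ or $n-k=3$. This includes the three pairs examined numerically in \cite{BSC2}.

\section{Conclusions}

The map $\tau_{n,k}$ is optimal precisely when $\gcd(n,k)=1$. In general, the CP maps that can be subtracted from it generate a cone isomorphic to that of positive semi-definite $(d-1)\times(d-1)$ matrices. In the range (\ref{range}) they are described exactly by the $d$-dimensional condition (\ref{cond}), and subtracting $(n-k)P\circ X$ produces an optimal map.

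We have not proved the exact statement outside (\ref{range}). In particular, Conjecture 1 of \cite{BSC1} is not settled in full. The restriction enters only through Proposition \ref{P2}, which suggests the following.

\begin{Conj}
Inequality (\ref{key}) holds for all $1\leq k\leq n-1$.
\end{Conj}

\appendix
\section{Proof of Proposition \ref{P2}}\label{app}

\subsection{The case $n=k+2$}

By continuity we may assume $z>0$. Fix any $\gamma>0$. Put $X=z\gamma$, $T=\sum_iX_i$, $s_i=T-X_i-X_{i-1}$ and $D_i=2X_i+s_i$. Then $s_iD_i=(T-X_{i-1})^2-X_i^2$, so $\sum_is_iD_i=kT^2$.

The vector $a=2Qz+\frac knZ\one$ is $d$-periodic with mean $Z$. Hence $\sum_ia_is_i=kZT$, and the Cauchy--Schwarz inequality gives $\sum_ia_i^2s_i/D_i\geq kZ^2$. Also $\|a\|^2-kZ^2=2a^Tz$. Therefore
$$B(z,\gamma)+2\|z\|^2=\sum_i\frac{z_i^2D_i}{X_i}\geq2a^Tz-\sum_i\frac{a_i^2X_i}{D_i}=2a^Tz-\frac12\sum_ia_i^2\Big(1-\frac{s_i}{D_i}\Big)\geq a^Tz .$$
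Since $a^Tz=2\|Qz\|^2+\frac knZ^2$, this is (\ref{key}).

\subsection{Equations at a negative minimum}

In the other two cases we argue by contradiction. Let $z$ minimize $F$ on the simplex $Z=n/k$, and suppose that $F(z)<0$. Put $b=Qz$ and $\delta=z-b$. Then $b(W_t)=1$ for all $t$, and
$$F(z)=\Psi(z)+m\|\delta\|^2-n/k .$$
If $U\subset V_t$, then $\delta(W_t)=-1$ and $\delta(V_t)=1$. This gives $m\|\delta\|^2\geq m(\frac1k+\frac1m)=n/k$, contrary to $F(z)<0$. So $\Psi(z)>0$, and Lemma \ref{L2} yields
\begin{equation}\label{KKT}
\sigma_i\geq u_i:=\bar u-m\delta_i,\quad\mbox{with equality on }U,\qquad \bar u=1+\nu<1 .
\end{equation}
The maximum $\eta\geq0$ of $\delta$ is attained at some $v\in U$. Then $u_v=\sigma_v>0$ is the minimum of $u$. Hence all $u_i$ are positive, and so is their mean $\bar u$.

\subsection{The case $n=2k$}

Here $m=d=k$. Write $i'=i+k$, so that $\delta_{i'}=-\delta_i$ and $|\delta_i|\leq\eta$. Let $\Delta_i$ be the sum of $\delta_j$ over the $k-1$ indices $j\in(i,i')$. Then
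$$\Delta_{i'}=-\Delta_i,\qquad z([i,i'])=1+b_i+\Delta_i .$$
If $i,i'\in U$, then $X([i,i'])=(z_i+\sigma_i)\gamma_i$ and $Y([i,i'])=(z_{i'}+\sigma_{i'})/\gamma_{i'}$. So (\ref{CS}) and (\ref{KKT}) give
\begin{equation}\label{pair}
(1+b_i+\Delta_i)^2\leq\big[(\bar u+b_i)^2-(k-1)^2\delta_i^2\big]\,\gamma_i/\gamma_{i'} .
\end{equation}

\textbf{Case 1 ($v'\in U$):} multiplying (\ref{pair}) for $v$ and $v'$ and taking the square root, one finds
$$(1+b_v)^2-\Delta_v^2\leq(\bar u+b_v)^2-(k-1)^2\eta^2 .$$
This is impossible, because $|\Delta_v|\leq(k-1)\eta$ and $0<\bar u<1$.

\textbf{Case 2 ($z_{v'}=0$):} now $k\geq2$. We may take $v=0$, so that $b_0=\eta$ and $z_0=2\eta$. Below, $r$ and $t$ run over $\{1,\ldots,k-1\}$. One has $r'\to t$ exactly when $t\leq r$, and $t\to r'$ exactly when $r\leq t$. Conservation of the flow through the set $\{1,\ldots,k-1\}$ reads
$$z_0\sigma_0+\sum_{t\leq r}Y_{r'}X_t=\sum_{r\leq t}Y_tX_{r'} .$$
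Since $\sigma_0^2=\sum_{r,t}Y_{r'}X_t$, it follows that
\begin{equation}\label{flux}
\sigma_0(\sigma_0+2\eta)=\sum_{r<t}(Y_{r'}X_t+Y_tX_{r'})+\sum_rY_rX_{r'}\geq2\sum_{r<t}z_{r'}z_t+\sum_rY_rX_{r'} .
\end{equation}
Let $\delta^\pm$ be the positive and negative parts of $\delta$, and put
$$c_r=\min\{z_r,z_{r'}\}=b_r-|\delta_r|,\qquad \Gamma_r=\sum_{t>r}\delta_t^++\sum_{t<r}\delta_t^- .$$
From $z_t=c_t+2\delta_t^+$ and $z_{r'}=c_r+2\delta_r^-$ we get
\begin{equation}\label{offd}
2\sum_{r<t}z_{r'}z_t\geq2\sum_{r<t}c_rc_t+4\sum_rc_r\Gamma_r .
\end{equation}
Next, $\Delta_{r'}=\eta+\sum_{t<r}\delta_t-\sum_{t>r}\delta_t\geq-\Gamma_r$. If $c_r>0$, then (\ref{pair}) with $i=r'$ gives
$$\frac{\gamma_{r'}}{\gamma_r}\geq\Big(1+\frac{\Delta_{r'}}{1+b_r}\Big)^2\geq1-\frac{2\Gamma_r}{1+b_r} .$$
As $z_rz_{r'}\leq2b_rc_r\leq(1+b_r)c_r$, we obtain
\begin{equation}\label{diag}
Y_rX_{r'}\geq z_rz_{r'}-2c_r\Gamma_r=c_r^2+2c_r|\delta_r|-2c_r\Gamma_r .
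\end{equation}
This also holds, trivially, if $c_r=0$.

Put $c=\sum_rc_r$, $\eta_0=\min_r|\delta_r|$ and $x=1-k\eta$. Then $x>\sigma_0>0$ by (\ref{KKT}), and $c=1-\eta-\sum_r|\delta_r|\geq x+\eta-\eta_0$. Combining (\ref{flux})--(\ref{diag}),
$$\sigma_0(\sigma_0+2\eta)\geq c(c+2\eta_0)\geq(x+\eta)^2-\eta_0^2\geq x(x+2\eta).$$
This contradicts $x>\sigma_0$.

\subsection{The case $n\geq Ck$}

All implied constants below are absolute, and we assume $m\geq48k$ from the start. We first show that a negative minimizer is almost periodic, and then that $F\geq0$ at such a point.

Put $\mu_t=z(W_t)$ and $\mu_*=\min_t\mu_t$. The mean of $\mu_t$ is one, so $\mu_*\leq1$. By the definition of $u$,
\begin{equation}\label{mu}
\mu_t=1+\frac{k\bar u-u(W_t)}{m}=1-\bar u+\frac{u(V_t)}{m} .
\end{equation}
Hence $\mu_t\leq2$ and $\sigma_v=\min_iu_i<\mu_*$.

By conservation, the total flow $J$ across the cut between $t$ and $t+1$ does not depend on $t$. Each arrow crosses at most $k$ cuts, so $nJ\leq k\Psi(z)<n$. The cut after $v$ gives a second bound. Together,
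\begin{equation}\label{J}
J<1,\qquad J\leq(s_v'+Y_v)s_v=\sigma_v(\sigma_v+z_v)\leq3\mu_* .
\end{equation}

\textbf{Step 1 (no window is almost empty).} Let $K_t=Y(W_{t-k})X(W_t)$ and $\theta_t=\min\{1,\mu_{t-k},\ldots,\mu_t\}$. Let $p$ be the last index in $W_{t-k}$ with $z([p,t])\geq\theta_t/2$. Split $W_{t-k}\cup W_t$ into
\begin{equation}\label{split}
A_1=(t-k,p),\quad A_2=[p,t],\quad A_3=(t,p+k],\quad A_4=(p+k,t+k].
\end{equation}
Then $z(A_3)=\mu_p-z((p,t])\geq\theta_t/2$ as well. Every pair in $A_a\times A_{a+1}$ is an arrow, and these arrows cross a common cut. So $Y(A_a)X(A_{a+1})\leq J<1$ for $a=1,2,3$. With (\ref{CS}) this gives $Y(A_1)\leq4\theta_t^{-2}Y(A_2)$ and $X(A_4)\leq4\theta_t^{-2}X(A_3)$. Consequently,
\begin{equation}\label{K}
K_t\leq J(1+4\theta_t^{-2})^2\leq25J\theta_t^{-4} .
\end{equation}
On the other hand, $\prod_tK_t=\prod_tX(W_t)Y(W_t)\geq\prod_t\theta_t^2$. Thus $(25J)^n\geq\prod_t\theta_t^6$.

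By (\ref{mu}), $1-\theta_t\leq u((t-k,t+k])/m$, so $\sum_t(1-\theta_t)\leq2kn/m$. Suppose that $\mu_*\leq\frac12$. Concavity of the logarithm on $[\mu_*,1]$ gives $\log\theta_t\geq2(1-\theta_t)\log\mu_*$. Therefore
$$25J\geq\mu_*^{24k/m}\geq\sqrt{\mu_*} .$$
Comparison with (\ref{J}) shows that $\mu_*\geq75^{-2}$ in all cases.

\textbf{Step 2 ($z$ is almost periodic).} One has $Y_{i-k}X(W_{i-k})\leq J<1$, so $Y_{i-k}\leq\mu_*^{-2}Y(W_{i-k})$ by (\ref{CS}). Using (\ref{K}),
$$\sigma_i^2\leq X(W_i)\big(Y_{i-k}+Y(W_{i-k})\big)\leq(1+\mu_*^{-2})K_i=O(1).$$
Since $0<u_i\leq\sigma_i$, we conclude that $|\delta_i|=O(1/m)$ for all $i$. If $C$ is large, then all $\mu_t\geq\frac12$.

\textbf{Step 3 (local oscillation of $\gamma$).} Partition the indices into consecutive intervals $I_l$ with lengths in $[k,2k)$. Let $N_l=I_{l-1}\cup I_l\cup I_{l+1}$ and $h=\log\gamma$. Put
$$\eta_l=\sum_{i\in N_l}|\delta_i|=O(k/m),\qquad e_l=\sum_{i\to j,\ i,j\in N_l}z_iz_j|h_j-h_i| .$$
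Denote by $h_A$ the $z$-weighted mean of $h$ over a set $A$, and let $c_l=h_{I_l}$. We claim that
\begin{equation}\label{Poin}
\sum_{i\in N_l}z_i|h_i-c_l|=O(e_l),\qquad\mbox{and hence}\qquad |c_{l+1}-c_l|=O(e_l).
\end{equation}

Indeed, let $A\subset N_l$ be an interval of at most $k+1$ indices with $z(A)\geq\frac14$. Any two distinct elements of $A$ are joined by an arrow, so $\sum_{i\in A}z_i|h_i-h_A|\leq8e_l$. If two such intervals overlap in $z$-mass at least $\frac14$, their means therefore differ by $O(e_l)$. By (\ref{split}), the interval $[p,p+k]$ overlaps both $W_{t-k}$ and $W_t$ in this way. So adjacent windows inside $N_l$ have means within $O(e_l)$ of each other.

Now pack $N_l$ with adjacent windows, once starting from its left end and once from its right end. Each packing has at most five windows and covers $I_l$, which has mass at least $\frac12$. So all these windows have means within $O(e_l)$ of $c_l$. Together they cover $N_l$, which proves (\ref{Poin}).

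\textbf{Step 4 (the value of $F$).} Let $S(f)=\sum_{i\to j}z_iz_j(f_j-f_i)$, and let $\tilde h=c_l$ on $I_l$. For $j\in I_l$ one has $|\mu_{j-k-1}-\mu_j|\leq\eta_l$. So (\ref{Poin}) gives
$$S(h-\tilde h)=\sum_jz_j(h_j-\tilde h_j)(\mu_{j-k-1}-\mu_j)=O\Big(\sum_l\eta_le_l\Big).$$
Further, $S(\tilde h)=\sum_l(c_{l+1}-c_l)\varphi_l(z)$, where $\varphi_l(z)$ is the sum of $z_iz_j$ over the arrows from $I_l$ to $I_{l+1}$. The flow $b_ib_j$ is conserved, so $\varphi_l(b)$ does not depend on $l$. Also $|\varphi_l(z)-\varphi_l(b)|\leq3\eta_l$. Since $\sum_l(c_{l+1}-c_l)=0$, we get $S(\tilde h)=O(\sum_l\eta_le_l)$ as well. Thus, with an absolute constant $C'$,
$$|S(h)|\leq\sum_{i\to j}z_iz_j\,\epsilon_{ij}|h_j-h_i|,\qquad \epsilon_{ij}=C'\sum_{l:\ i,j\in N_l}\eta_l .$$
The last sum has at most three terms, so $\epsilon_{ij}\leq\frac12$ if $C$ is large.

For $0\leq\epsilon\leq\frac12$ and real $x$ one has $e^x-1-x\geq\epsilon|x|-\epsilon^2$. Applying this to $x=h_j-h_i$ gives
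$$\Psi(z)=B(z,e^h)\geq B(z,\one)-\sum_{i\to j}z_iz_j\epsilon_{ij}^2 .$$
The arrows inside $N_l$ have total weight $O(1)$, so the last sum is $O(\sum_l\eta_l^2)=O(k\|\delta\|^2)$. Finally, $Eb=E^Tb=\one$ gives $B(z,\one)=n/k+\delta^TE\delta\geq n/k-k\|\delta\|^2$. Hence
$$F(z)\geq\big(m-O(k)\big)\|\delta\|^2\geq0$$
if $C$ is large enough. This contradiction completes the proof. \hfill$\Box$

\end{document}
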